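\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand\PH{\mathbf{PH}}
\newcommand\NP{\mathbf{NP}}
\newcommand\BPP{\mathbf{BPP}}
\newcommand\sharpP{\mathbf{\#P}}
\newcommand\poly{\mathrm{poly}}
\newcommand\E{\mathop{\mathrm{E}}\nolimits}
\newcommand\T{\mathbb{T}}
\newcommand\F{\mathbb{F}}
\newcommand\distone{\mathcal{D}_{Q,\ell}}
\newcommand\disttwo{\mathcal{D}^{\mathcal{B}}_{Q,k}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The Power of Quantum Fourier Sampling,\\ Without Stockmeyer's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following Aaronson and Arkhipov \cite{AA}, Fefferman and Umans \cite{FU} attached a distribution to each ``Efficiently Specifiable'' polynomial $Q$, such as the Permanent. Their main theorem says that a quantum computer samples this distribution exactly, and that an approximate classical sampler for it would let us estimate $|Q|^2$ on most inputs with an $\NP$ oracle.

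We give a short, self-contained proof of this theorem. It is simpler in three ways:
\begin{enumerate}
\item It does not use Stockmeyer's approximate counting theorem. The estimate is one entry in the histogram of exponentially many pairwise independent runs of the sampler. A typical entry is small, so an $\NP$ oracle finds it exactly. This takes $O(\log(2/\epsilon\delta))$ queries for error $\epsilon$ and failure probability $\delta$, whatever the number of variables.
\item It does not use a circuit for the Quantum Fourier Transform of arbitrary order. A random phase and a three-outcome measurement on each qubit give exactly the same distribution.
\item The same two arguments apply directly to binomially distributed integer inputs, with no auxiliary polynomial and no sums over orbits.
\end{enumerate}
\end{abstract}

\section{Introduction}

Sampling problems supply some of our best evidence that quantum computers are hard to simulate. Terhal and DiVincenzo \cite{TD} and Bremner, Jozsa and Shepherd \cite{BJS} gave such evidence against exact or nearly exact simulation. Aaronson and Arkhipov \cite{AA} treated simulation to within small total variation distance, by turning a classical sampler into a $\BPP^{\NP}$ procedure that estimates Gaussian Permanents on average. Fefferman and Umans \cite{FU} used Quantum Fourier Sampling to reach the analogous conclusion for every Efficiently Specifiable polynomial.

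These last two reductions follow the same plan. Stockmeyer's theorem \cite{Sto} estimates an output probability of the classical sampler to small {\sl relative} error, and Markov's inequality converts this into an {\sl additive} estimate of the quantum probability on most outputs. The simplest version we know is Lemma 4 of Bremner, Montanaro and Shepherd \cite{BMS}, and the plan is still the standard one (see e.g.\ \cite{GJO}). Most of its work lies inside the counting theorem. The usual proof of that theorem \cite{Tre} builds a hashing test for the size of a set, amplifies the test, searches over all possible scales for the size, and sharpens the resulting constant factor by taking a Cartesian power of the set.

Is a relative estimate needed when only an additive one is wanted? It is not. The scale that matters is known in advance, so we can subsample the sampler's random strings once, at that scale, and count exactly. The amplification, the search, the sharpening and the conversion from relative to additive error all disappear. One variance bound remains. The resulting complete proof is about as long as the part of the argument in \cite{BMS} that comes after quoting Stockmeyer's theorem.

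The tools are old. Estimating averages from pairwise independent samples is due to Chor and Goldreich \cite{CG}, and random linear maps as a source of such independence go back to Carter and Wegman \cite{CW}. Thinning a set at random so that an oracle can gauge its size is the idea of Sipser \cite{Sip} and Stockmeyer \cite{Sto}. Goldwasser and Sipser \cite{GS} do this at a known scale, and Bellare, Goldreich and Petrank \cite{BGP} and Chakraborty, Meel and Vardi \cite{CMV} use an $\NP$ oracle to exhaust the few elements that survive. On the quantum side, we use an explicit instance of the principle that a measurement on a small system is a random choice among measurements with few outcomes; see Chiribella, D'Ariano and Schlingemann \cite{CDS}. Random rephasing also appears in the work of Mosca and Zalka \cite{MZ}. Our contribution is the direct proof assembled from these tools.

\section{Overview}

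\subsection{Our Goals}

The main theorem of \cite{FU} has two halves, the ``Quantum Sampling Theorem'' and the ``Complexity consequences of Sampler'' (Theorems 4 and 10 in the arXiv version, whose numbering we use). We want to prove both from first principles, for every Efficiently Specifiable polynomial, for roots of unity of every order up to exponential, and for all error parameters. The conjectures that lead from this theorem to a collapse of the $\PH$ are a separate matter, and we do not attempt them.

\subsection{Our Results}

In Section \ref{sec-quantum} we prove the quantum half (Theorem \ref{thm-quantum}). The original algorithm applies the Fourier Transform over $\mathbb{Z}_\ell^n$. For general exponentially large $\ell$, an exact circuit for this transform is a theorem in its own right, proved by eigenvalue estimation and amplitude amplification \cite{MZ}. We avoid it by using the fact that the polynomial is multilinear, so that each register to be transformed holds a single qubit.

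In Section \ref{sec-classical} we prove the classical half (Theorem \ref{thm-classical}). This is the principal simplification, and its proof can be read independently of the quantum algorithm.

Section \ref{sec-binomial} is not needed for the main theorem. There we recover the extensions of the classical half to binomial inputs (Theorems 17 and 24 of \cite{FU}), treating polynomial and exponential ranges together.

\section{Quantum Preliminaries}\label{sec-prelim}

We use the circuit model of \cite{FU}, in which any unitary on $O(1)$ qubits costs one step; see \cite{NC} for background. An efficiently computable function $f$ gives an efficient map $|x\rangle|y\rangle\mapsto|x\rangle|y\oplus f(x)\rangle$. We write $[M]=\{1,\dots,M\}$ and take $0^0=1$.

The uniform superposition over $\{0,\dots,M-1\}$, and hence over $[M]$, can be prepared exactly in $\poly(\log M)$ steps by a standard method of Kitaev (see \cite{MZ}). Generate the bits from the most significant down. The next bit is unbiased unless the prefix so far agrees with that of $M-1$, and in that case its bias is a known number. So each bit is produced by one of two rotations, controlled by this comparison.

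Our sampler rests on the following way of turning coefficients into evaluations.

\begin{lemma}\label{lem-eval}
Let $(w_t)$ be a finite probability vector, and let $(x_t)$ be complex numbers, not necessarily distinct, with $\sum_t w_tx_t=0$ and $\sum_t w_t|x_t|^2=1$. Then
$$V:|b\rangle\mapsto\sum_t\sqrt{w_t}\,x_t^{\,b}\,|t\rangle\qquad(b\in\{0,1\})$$
is an isometry. If $P=\sum_{e\in\{0,1\}^n}a_eX_1^{e_1}\cdots X_n^{e_n}$, the amplitude of $|t_1,\dots,t_n\rangle$ in $V^{\otimes n}\sum_e a_e|e\rangle$ is
$$\sqrt{w_{t_1}\cdots w_{t_n}}\;P(x_{t_1},\dots,x_{t_n}).$$
\end{lemma}

\begin{proof}
The hypotheses say that $V|0\rangle$ and $V|1\rangle$ are orthonormal. The formula holds for one monomial by the definition of $V$, and in general by linearity.
\end{proof}

\section{Efficiently Specifiable Polynomial Sampling, One Qubit at a Time}\label{sec-quantum}

In this section we recall the distributions of \cite{FU} and sample them. All objects come in families indexed by $n$. The integers $m$, $\ell\geq2$ and (later) $k\geq 1$ are computable in binary in time $\poly(n)$, so they may be exponentially large.

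\begin{definition}[Efficiently Specifiable Polynomial]
A homogeneous multilinear polynomial $Q$ of degree $d\geq1$, with $n$ variables and $m$ monomials, is {\sl Efficiently Specifiable} if
$$Q=\sum_{z\in[m]}\ \prod_{j=1}^n X_j^{h(z)_j}$$
for an injection $h:[m]\to\{0,1\}^n$ such that $h$ and $h^{-1}$ are computable in time $\poly(n)$.
\end{definition}

\begin{definition}[$\distone$]
Let $\T_\ell$ be the group of $\ell$-th roots of unity, each encoded by its exponent with respect to $e^{2\pi i/\ell}$. The distribution $\distone$ gives $Z\in\T_\ell^n$ the probability
$$p_Z=\frac{|Q(Z)|^2}{\ell^n m}.$$
\end{definition}

\begin{theorem}[Main theorem, quantum half]\label{thm-quantum}
For every Efficiently Specifiable $Q$, a quantum computer can sample $\distone$ exactly in time $\poly(n)$.
\end{theorem}

\begin{proof}
Let $\zeta=e^{2\pi i\lfloor\ell/2\rfloor/\ell}\in\T_\ell$ and $a=-\mathrm{Re}\,\zeta>0$. The points and weights
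$$(x_0,x_1,x_2)=(1,\zeta,\bar\zeta),\qquad (w_0,w_1,w_2)=\frac{(2a,1,1)}{2a+2}$$
satisfy the hypotheses of Lemma \ref{lem-eval}. The resulting $V$ is a single two-qubit gate, applied to a qubit and a fresh ancilla. The algorithm, whose first step is that of \cite{FU}, is:
\begin{enumerate}
\item Prepare $m^{-1/2}\sum_{z\in[m]}|z\rangle|h(z)\rangle$ and erase $z$ using $h^{-1}$, leaving $m^{-1/2}\sum_z|h(z)\rangle$.
\item Choose $U\in\T_\ell^n$ uniformly. Apply $\mathrm{diag}(1,U_j)$ to qubit $j$, using one controlled phase for each bit of the exponent of $U_j$.
\item Apply $V$ to each qubit, measure $t\in\{0,1,2\}^n$, and output $Z=(U_1x_{t_1},\dots,U_nx_{t_n})$.
\end{enumerate}
After Step 2 the state is the coefficient vector of $Q(U_1X_1,\dots,U_nX_n)/\sqrt m$. By Lemma \ref{lem-eval}, a pair $(U,t)$ with output $Z$ therefore has probability $w_{t_1}\cdots w_{t_n}\,p_Z$. Given $Z$, each $t$ occurs with exactly one $U$, and summing over $t$ gives $p_Z$.
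\end{proof}

\section{Classical Hardness from a Histogram}\label{sec-classical}

In this section we turn a classical sampler for $\distone$ into an estimator for $|Q|^2$. The two notions involved are those of \cite{FU}.

\begin{definition}[Sampler]
A {\sl Sampler} for a family of distributions $\{D_n\}$ is a classical randomized algorithm which, given $n$ and $s$ in unary, runs in time $\poly(n,s)$ and has output distribution within total variation distance $1/s$ of $D_n$.
\end{definition}

We may assume that every output lies in the domain of $D_n$, since replacing invalid outputs by a fixed valid one does not increase the distance.

\begin{definition}[Additive average-case solution]
A randomized procedure $T$ is an {\sl $\eta$-additive $\delta$-average case solution} to a function $P$ with respect to a distribution $\mu$ if $\Pr[\,|T(Z)-P(Z)|>\eta\,]\leq\delta$, over $Z\sim\mu$ and the coins of $T$.
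\end{definition}

Imagine running the Sampler $s^2\ell^n$ times and recording how often each output appears. This histogram approximates $\distone$, and its average entry is only $s^2$. If the runs are merely pairwise independent, the whole experiment has a short description, and we can ask an $\NP$ oracle about it.

\begin{theorem}[Main theorem, classical half]\label{thm-classical}
Let $Q$ be Efficiently Specifiable with $n$ variables and $m$ monomials, and suppose $\distone$ has a Sampler. Then for all $\epsilon,\delta\in(0,1]$ there is an $\epsilon m$-additive $\delta$-average case solution to $|Q|^2$, with respect to the uniform distribution on $\T_\ell^n$, that runs in time $\poly(n,1/\epsilon,1/\delta)$ with an $\NP$ oracle. It makes $O(\log(2/\epsilon\delta))$ oracle queries.
\end{theorem}

\begin{proof}
Put $s=\lceil4/(\epsilon\delta)\rceil$ and $N=s^2\ell^n$. Let $S(x)$ be the output of the Sampler with parameters $n,s$ and coins $x\in\F_2^r$, and let $q_Z=\Pr_x[S(x)=Z]$, so that $\sum_Z|q_Z-p_Z|\leq2/s$.

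Identify each $i\in[N]$ with its binary expansion, a nonzero vector in $\F_2^{\lambda}$, where $\lambda$ is the bit length of $N$. On input $Z$, choose a uniformly random matrix $A\in\F_2^{r\times\lambda}$ and output
$$T(Z)=\frac{m}{s^2}\,\min(c_Z,s^3),\qquad\text{where}\quad c_Z=\#\{i\in[N]:S(Ai)=Z\}.$$
For $t\leq s^3$, ``$c_Z\geq t$'' is an $\NP$ statement about $(1^n,1^s,A,Z,t)$, witnessed by $t$ distinct indices $i$. So binary search computes $T(Z)$ in polynomial time with $O(\log s)$ queries.

Two distinct nonzero vectors over $\F_2$ are linearly independent, so the strings $Ai$ are uniform and pairwise independent. Hence, for fixed $Z$, the count $c_Z$ has mean $Nq_Z$ and variance at most its mean. Averaging also over uniform $Z$,
$$\E\,(c_Z-Nq_Z)^2\leq\E\,c_Z=s^2.$$
By the triangle and Cauchy--Schwarz inequalities,
$$\E\,|c_Z-Np_Z|\leq s+s^2\sum_Z|q_Z-p_Z|\leq3s.$$
Since $|Q(Z)|^2=(m/s^2)Np_Z$, the error of $T$ can exceed $\epsilon m$ only if $|c_Z-Np_Z|>\epsilon s^2$ or $c_Z>s^3$. By Markov's inequality this has probability at most $\frac{3}{\epsilon s}+\frac1s\leq\delta$.
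\end{proof}

This completes the proof of the main theorem. The argument asks the Sampler for distance $1/s\geq\epsilon\delta/5$, where \cite{FU} asks for $\epsilon\delta/16$. It also does not reprove Stockmeyer's theorem along the way: when $q_Z$ is far below $1/N$ the procedure usually returns $0$, and it cannot report any value of $q_Z$ above $s^3/N$.

\section{Distributions Built from $[-k,k]$ Evaluations}\label{sec-binomial}

In this section we replace roots of unity by integers. Let $\mathcal{B}(0,k)$ be the distribution of a sum of $k$ independent uniform signs, which has mean $0$ and variance $k$. Write $\mu=\mathcal{B}(0,k)^n$, with support $\Omega=\{-k,-k+2,\dots,k\}^n$, and put $v=mk^d$.

\begin{definition}[$\disttwo$]
The distribution $\disttwo$ (called $\mathcal{D}_{Q,k}$ in \cite{FU}) gives $Z\in\Omega$ the probability
$$p_Z=\frac{\mu(Z)\,Q(Z)^2}{v}.$$
\end{definition}

Apply Lemma \ref{lem-eval} to $Q/\sqrt m$, with weights $w=\mathcal{B}(0,k)$ and points $x_t=t/\sqrt k$. By homogeneity the amplitude of $|Z\rangle$ is $\sqrt{\mu(Z)/v}\;Q(Z)$. Thus $\disttwo$ is a probability distribution and, as $\E_\mu Q=0$, the number $v$ is the variance of $Q$ under $\mu$. Since $V$ acts on $O(\log(k+1))$ qubits it has a circuit of size $\poly(k)$ \cite{NC}, so we can sample $\disttwo$ exactly in quantum time $\poly(n,k)$.

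This $V$ consists of the first two columns of the ``Squashed QFT'' of \cite{FU}. Their sampler for exponential $k$ (Theorem 23 there), which assumes an efficient circuit for that matrix, therefore follows from the same calculation. The matrix is the Krawtchouk transform, for which efficient approximate circuits have recently been given \cite{GK,PSHC}.

For the classical half, the number of runs used on input $Z$ should be about $s^2/\mu(Z)$. The next lemma records that this number can be computed even when $k$ is exponential. It is proved in Appendix \ref{app-runs}.

\begin{lemma}\label{lem-runs}
For every integer $s\geq2$ there are a set $G\subseteq\Omega$ with $\mu(G)\geq1-1/s$, and integers $N_Z\geq0$ computable from $Z$ and $s$ in time $\poly(n,s)$, such that $\mu(Z)N_Z\leq s^2$ for all $Z\in\Omega$ and $\mu(Z)N_Z\geq s^2-2$ for all $Z\in G$.
\end{lemma}

\begin{theorem}\label{thm-binomial}
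Let $Q$ be Efficiently Specifiable, let $k\leq2^{\poly(n)}$, and suppose $\disttwo$ has a Sampler. Then for all $\epsilon,\delta\in(0,1]$ there is an $\epsilon v$-additive $\delta$-average case solution to $Q^2$, with respect to $\mathcal{B}(0,k)^n$, that runs in time $\poly(n,1/\epsilon,1/\delta)$ and makes $O(\log(2/\epsilon\delta))$ queries to an $\NP$ oracle.
\end{theorem}

\begin{proof}
Put $s=\lceil6/(\epsilon\delta)\rceil$ and use the procedure of Theorem \ref{thm-classical}, with $N_Z$ in place of $N$ and $v$ in place of $m$. For fixed $Z$, the count $c_Z$ has mean $N_Zq_Z$ and variance at most its mean. Averaging also over $Z\sim\mu$,
$$\E\,(c_Z-N_Zq_Z)^2\leq\E\,c_Z=\sum_Z\mu(Z)N_Zq_Z\leq s^2.$$
Consequently
$$\E\left[\mathbf{1}_{Z\in G}\left|c_Z-\frac{s^2Q(Z)^2}{v}\right|\right]\leq s+\sum_{Z\in G}\left|\mu(Z)N_Zq_Z-s^2p_Z\right|\leq s+2+2s\leq4s.$$
The error can exceed $\epsilon v$ only if $Z\notin G$, or $c_Z>s^3$, or the quantity in square brackets exceeds $\epsilon s^2$. The total probability is at most $\frac1s+\frac1s+\frac4{\epsilon s}\leq\delta$.
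\end{proof}

This is Theorem 24 of \cite{FU}. Their Theorem 17 has the same conclusion for polynomial $k$, but assumes a Sampler for $\mathcal{D}_{Q'_k,2}$, where $Q'_k$ is $Q$ with each variable replaced by a sum of $k$ new ones. Adding up each block of $k$ signs maps $\mathcal{D}_{Q'_k,2}$ to $\disttwo$ and cannot increase total variation distance, so that theorem follows too.

\section{Putting it All Together}

Let $\sigma^2$ be the variance of $Q$, which is $m$ over roots of unity and $v$ over binomial inputs. In both settings a classical Sampler yields an $\epsilon\sigma^2$-additive $\delta$-average case solution to $|Q|^2$ in randomized polynomial time with an $\NP$ oracle. If this task is $\sharpP$-hard for some Efficiently Specifiable $Q$, then a Sampler gives $\mathbf{P}^{\sharpP}\subseteq\BPP^{\NP}$. The $\PH$ would then collapse, by Toda's theorem that $\PH\subseteq\mathbf{P}^{\sharpP}$ \cite{Toda}.

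The passage to multiplicative error is the same as in \cite{FU}. Their Anti-Concentration Conjecture provides a polynomial $g$ with $\Pr[\,|Q(Z)|^2<\sigma^2/g(n,1/\delta)\,]<\delta$. Under it, our estimate has relative error at most $\epsilon\,g(n,1/\delta)$ with probability at least $1-2\delta$. Koehler and Leung \cite{KL} have recently proved the corresponding statement for Gaussian Permanents. For the discrete distributions considered here, we leave anti-concentration and average-case hardness as hypotheses. Theorems \ref{thm-quantum}, \ref{thm-classical} and \ref{thm-binomial} depend on neither.

\appendix
\section{Computation of the Number of Runs}\label{app-runs}

\begin{proof}[Proof of Lemma \ref{lem-runs}]
Let $\tau=1/(s(k+1)^n)$ and $G=\{Z\in\Omega:\mu(Z)\geq\tau\}$. Since $|\Omega|=(k+1)^n$, we have $\mu(G)\geq1-1/s$.

Given $Z$, put $u=\max(\mu(Z),\tau)$. It suffices to compute a rational $\rho$ with $s^2-1\leq u\rho\leq s^2$ and take $N_Z=\lfloor\rho\rfloor$. Indeed, then $\mu(Z)N_Z\leq s^2$ always, and on $G$ we have $\mu(Z)N_Z\geq u\rho-u\geq s^2-2$.

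Such a $\rho$ is obtained by evaluating $(s^2-\frac12)e^{-\ln u}$ from an estimate of $\ln u$ with error at most $1/(10s^2)$. Because $\tau\leq u\leq1$, this needs only $\poly(n,\log s)$ bits. It remains to estimate
$$\ln\mu(Z)=\sum_{j=1}^n\left(\ln k!-\ln\left(\tfrac{k+Z_j}{2}\right)!-\ln\left(\tfrac{k-Z_j}{2}\right)!-k\ln2\right),$$
for which we compute each of the $4n$ terms to within $\gamma=1/(40ns^2)$. If $a\leq1/\gamma$, we evaluate $\ln a!$ directly. Otherwise we use Stirling's formula in the form \cite{Rob}
$$0<\ln a!-\left((a+\tfrac12)\ln a-a+\tfrac12\ln2\pi\right)<\frac1{12a}.$$
In either case the time is $\poly(\log k,1/\gamma)=\poly(n,s)$.
\end{proof}

\end{document}
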